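# Weak enriched categories: a proof of the central theorem by path objects

Claude

*Autonomous unpublished manuscript*

## Introduction

Several definitions of higher category rest on Segal's condition, which asks that the maps $A_n\to A_1\times_{A_0}\cdots\times_{A_0}A_1$ of a simplicial object be weak equivalences. Tamsamani [Ta] iterated this condition starting from sets, and Hirschowitz and Simpson [HS] starting from simplicial sets. Pellissier's thesis [Pe] treats one step of the iteration over an abstract model category $\mathcal C$. A $\mathcal C$-precategory is a simplicial object whose degree $0$ is a set, and a functor $\mathrm{Cat}$ forces the Segal condition by attaching cells. The central theorem [Pe, §5.8] gives a cofibrantly generated model structure on precategories. Its cofibrations are the monomorphisms, and its weak equivalences are the maps that $\mathrm{Cat}$ turns into equivalences.

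The hard point is the stability of trivial cofibrations under pushout. Pellissier follows $\mathrm{Cat}$ cell by cell, proves a theorem on cartesian products, and assumes the existence of a suitable interval. Simpson [Si] develops this route for cartesian model categories and constructs the interval. Lurie [Lu] instead rectifies to strictly enriched categories and uses their model structure. Over simplicial sets, Bergner [B1] relies on Rezk's theory of Segal spaces [Re]. The work closest to ours is that of Moser and Nuiten [MN]. They build a related model structure on simplicial spaces using path objects, starting from Rezk's cartesian model structure for Segal spaces.

We give a proof that uses no product theorem, no rectification, no auxiliary model structure on diagrams and no computation of $\mathrm{Cat}$. Let $E$ be the nerve of the groupoid with two objects and one isomorphism between them. Then
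$$E\times\Delta^n=E\star\cdots\star E\qquad(n+1\text{ factors}).$$
It follows that, for $n\ge1$, the cylinder $E\times\Delta^n$ is obtained from its bottom and sides by filling inner horns. A fibrant Segal object fills inner horns over any $\mathcal C$, so it has a path object. The rest is formal. The interval hypothesis and the simplicial structure of $\mathcal C$ turn out to be unnecessary. Beyond standard facts on model categories, joins and accessible categories, we quote two results: Smith's recognition theorem and Joyal's theorem on outer horns.

Section 1 sets up precategories, and Section 2 describes the cofibrations and the naive fibrations. Section 3 constructs the path object. Section 4 checks the conditions of Smith's theorem and ends with the central theorem. Section 5 contains two examples and is not used in the proof.

The formal scheme of Section 4 is Cisinski's [Ci]; see also [Ol] and [GMSV]. Lemma 2.3 is due to Joyal and Tierney [JT, Lemma 3.5]. The filtration in Lemma 3.1 is close to Feller's decomposition into iso-horns [Fe], and we claim no novelty for that lemma. Lemma 3.3 and Proposition 3.4 have counterparts for Segal spaces in [MN]. Our contribution is to show that these ingredients suffice over an arbitrary base, with a cancellation argument taking the place of the product theorem.

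One convention must be stated at the outset. The thesis requires the generating cofibrations of $\mathcal C$ to have small sources and targets. It defines smallness by transfinite sequences, but its §5.7 uses the word as a bound on size: for instance, a small subobject of a cell complex is taken to meet few cells. **We read "small" as "presentable".** This is formally stronger than the printed definition, and some strengthening is unavoidable. We show in §5.2 that, with the sequential definition, the theorem is false in Gödel's universe $L$. Only the final appeal to Smith's theorem depends on this reading.

## 1. Weak categories enriched over a category

In this section we introduce precategories and translate their lifting problems into lifting problems in $\mathcal C$. We write $f\perp p$ when $f$ has the left lifting property with respect to $p$. A map is *built from* a family of maps if it is a transfinite composite of pushouts of members of the family. A map built from inner horn inclusions is *inner anodyne*.

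### 1.1. Discrete objects

Let $*$ be the terminal object of $\mathcal C$. An object $\coprod_S*$ is called *discrete* and is denoted by $S$. The fibre of a map $Z\to S$ at $s$ is denoted by $Z(s)$. Following [Pe], we call $\mathcal C$ *discretizing* if the functor $S\mapsto\coprod_S*$ is fully faithful, discrete objects are closed under limits, and $Z=\coprod_s Z(s)$ for every map $Z\to S$.

**Hypotheses 1.1.**

- **H1)** $\mathcal C$ is a combinatorial model category, its cofibrations are the monomorphisms, and all its objects are cofibrant.
- **H2)** $\mathcal C$ is discretizing.
- **H3)** The union of two subobjects is their pushout over their intersection.
- **H4)** The fibre product of two weak equivalences over a discrete object is a weak equivalence.

These are in force through §4.2. We fix generating sets $I_{\mathcal C}$ of cofibrations and $J_{\mathcal C}$ of trivial cofibrations.

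**Lemma 1.2.** *A map over a discrete object is a weak equivalence (respectively, a fibration) if and only if all its fibres are.*

*Proof.* The fibres of a weak equivalence are weak equivalences by H4. The converse holds because coproducts preserve weak equivalences between cofibrant objects.

The fibres of a fibration are fibrations. Conversely, a lifting problem between a trivial cofibration $j$ and a map over $S$ lies over $S$. By H2 it is the coproduct of its fibres. The fibres of $j$ are monomorphisms and weak equivalences, so the problem can be solved one fibre at a time. ∎

### 1.2. $\mathcal C$-precategories and their equivalences

Let $s\mathcal C$ be the category of simplicial objects of $\mathcal C$. A *precategory* is an $A\in s\mathcal C$ with $A_0$ discrete. The elements of $A_0$ are its *objects*, and $A(x_0,\dots,x_n)$ denotes a fibre of $A_n\to A_0^{n+1}$.

The full subcategory $\mathcal P$ of precategories is closed under limits and colimits, so its monomorphisms are the levelwise ones. It is locally presentable, being the inverse image of the category of sets under $A\mapsto A_0$ [AR, 2.50].

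A precategory is *Segal* if its maps $A_n\to A_1\times_{A_0}\cdots\times_{A_0}A_1$ are weak equivalences. By H4, the functor $\mathcal C\to\mathrm{Ho}(\mathcal C)$ preserves finite products. So a Segal precategory $A$ defines, in the usual way, a category $hA$ enriched in $\mathrm{Ho}(\mathcal C)$. Its hom-objects are the $A(x,y)$, its units are degeneracies, and its composition is
$$A(x,y)\times A(y,z)\xleftarrow{\ \sim\ }A(x,y,z)\longrightarrow A(x,z).$$
The underlying ordinary category has hom-sets $[*,A(x,y)]$, where brackets denote maps in $\mathrm{Ho}(\mathcal C)$.

A map $f:A\to B$ of Segal precategories is an *equivalence* if $hf$ is an equivalence of enriched categories. This means that every $A(x,y)\to B(fx,fy)$ is a weak equivalence and that every object of $hB$ is isomorphic to some $fx$. Equivalences satisfy two-out-of-three.

### 1.3. The construction $\Theta$

A simplicial set $K$ acts on $s\mathcal C$ by $(K\otimes A)_n=\coprod_{K_n}A_n$, and this action preserves $\mathcal P$. We view objects of $\mathcal C$ as constant simplicial objects, and we view $K$ as the precategory $K\otimes*$. For $V\in\mathcal C$, Pellissier's precategory $K\Theta V$ is the pushout of
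$$K\otimes V\longleftarrow K_0\otimes V\longrightarrow K_0 .$$

A hat on a bifunctor denotes its pushout-product. Thus, for $u:K\to L$ and $g:U\to V$, the map $u\hat\otimes g$ goes from $(K\otimes V)\sqcup_{K\otimes U}(L\otimes U)$ to $L\otimes V$.

For $X\in s\mathcal C$ put $X\langle K\rangle=\lim_{\Delta^n\to K}X_n$. For $p:X\to Y$ put
$$p\langle u\rangle:\ X\langle L\rangle\longrightarrow X\langle K\rangle\times_{Y\langle K\rangle}Y\langle L\rangle ,$$
and write $X\langle u\rangle$ when $Y=*$. Maps $K\otimes V\to X$ correspond to maps $V\to X\langle K\rangle$, so
$$u\hat\otimes g\perp p\iff g\perp p\langle u\rangle.\tag{1}$$

Write $\partial_n:\partial\Delta^n\subset\Delta^n$ for the boundary inclusion and $\sigma_n:\mathrm{Sp}^n\subset\Delta^n$ for the inclusion of the spine, the union of the edges $\{i,i+1\}$. Then $X\langle\partial_n\rangle$ is the matching map and $X\langle\sigma_n\rangle$ is the Segal map.

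An inclusion $K\subset L$ is *wide* if $K_0=L_0$. Wide inclusions are built from the $\partial_n$ with $n\ge1$.

**Lemma 1.3.** *Let $u:K\subset L$ be wide, let $g:U\to V$ be a map of $\mathcal C$, and let $p:X\to Y$ be a map of $\mathcal P$.*

*a) The map $u\hat\Theta g$ is a pushout of $u\hat\otimes g$ in $s\mathcal C$. It is bijective on objects, and in each degree it is a pushout of a coproduct of copies of $g$.*

*b) We have $u\hat\Theta g\perp p$ if and only if $g$ lifts against every fibre of $p\langle u\rangle$ over the discrete object $X_0^{K_0}$.*

*c) The map $p\langle u\rangle$ is a fibration (respectively, a trivial fibration) if and only if $u\hat\Theta g\perp p$ for all $g$ in $J_{\mathcal C}$ (respectively, in $I_{\mathcal C}$).*

*Proof.* Since $K_0=L_0$, one obtains $u\hat\Theta g$ from $u\hat\otimes g$ by collapsing $K_0\otimes V$ to $K_0$ in both source and target. In degree $n$, the map $u\hat\otimes g$ is the coproduct of an identity and of copies of $g$ indexed by $L_n\setminus K_n$. This gives a).

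A map $L\Theta V\to X$ consists of a family of objects $\xi\in X_0^{L_0}$ and a map from $V$ to the fibre $X\langle L\rangle(\xi)$. This gives b). Part c) follows from b) and Lemma 1.2. ∎

## 2. Generating sets

We now define two sets of maps in $\mathcal P$. The first generates the cofibrations, and the second will detect the fibrant objects.

### 2.1. $\mathcal I$ generates the cofibrations

As in [Pe], let
$$\mathcal I=\{\emptyset\to*\}\ \cup\ \{\partial_n\hat\Theta g: n\ge1,\ g\in I_{\mathcal C}\}.$$
By Lemma 1.3, a map $p$ is $\mathcal I$-injective exactly when it is surjective on objects and $p\langle\partial_n\rangle$ is a trivial fibration for every $n\ge1$.

**Lemma 2.1.** *The $\mathcal I$-cofibrations are the monomorphisms.*

*Proof.* The maps of $\mathcal I$ are levelwise cofibrations, hence so are all $\mathcal I$-cofibrations.

Conversely, let $A\subset B$ be a monomorphism and let $p$ be $\mathcal I$-injective. We construct a lift by the usual Reedy induction on the degree. In degree $0$ we lift an injection of sets against a surjection. In degree $n\geq1$ we must lift the relative latching map $A_n\sqcup_{L_nA}L_nB\to B_n$ against $p\langle\partial_n\rangle$. So it suffices to show that this latching map is a monomorphism.

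For $0\le k\le n$ consider the subobject
$$U^n_k=A_n\cup s_0B_{n-1}\cup\dots\cup s_{k-1}B_{n-1}\subset B_n .$$
Let $k<n$. For $i<k$ we have $s_ks_i=s_is_{k-1}$ and $d_{k+1}s_i=s_id_k$. Hence $s_k$ carries $U^{n-1}_k$ into $U^n_k$, and $d_{k+1}$ carries $U^n_k$ into $U^{n-1}_k$. As $d_{k+1}s_k=1$, it follows that $s_k^{-1}(U^n_k)=U^{n-1}_k$. By H3,
$$U^n_{k+1}=U^n_k\sqcup_{U^{n-1}_k}B_{n-1}.$$

Again by H3, a map out of $U^{n-1}_k$ is determined by its restrictions to $A_{n-1}$ and to the $s_iB_{n-2}$ with $i<k$. So a map out of $U^n_n$ amounts to a map $a$ on $A_n$ and maps $b_0,\dots,b_{n-1}$ on $B_{n-1}$ such that
$$b_k|_{A_{n-1}}=as_k,\qquad b_ks_i=b_is_{k-1}\quad(i<k).$$
This is the universal property of $A_n\sqcup_{L_nA}L_nB$. That object is therefore the subobject $U^n_n$ of $B_n$. ∎

### 2.2. Naive fibrations

Let $0,1$ be the vertices of $E$. Write $\iota:\{0\}\subset E$ and $\delta:\{0,1\}\subset E$.

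**Definition 2.2.** A map $p$ of $\mathcal P$ is a *naive fibration* if $p\langle\partial_n\rangle$ is a fibration for $n\ge1$, $p\langle\sigma_n\rangle$ is a trivial fibration for $n\ge2$, and $\iota\perp p$. A precategory $X$ is *fibrant* if $X\to*$ is a naive fibration.

By Lemma 1.3, the naive fibrations are the $\Lambda$-injective maps, where
$$\Lambda=\{\partial_n\hat\Theta j: n\ge1,\ j\in J_{\mathcal C}\}\ \cup\ \{\sigma_n\hat\Theta g: n\ge2,\ g\in I_{\mathcal C}\}\ \cup\ \{\iota\}.$$
We call the $\Lambda$-cofibrations *anodyne*. They are monomorphisms.

Let $p$ be a naive fibration. By (1), the inclusions $u$ for which $p\langle u\rangle$ is a fibration are stable under pushout and transfinite composition. The same holds for trivial fibrations. In particular, $p\langle u\rangle$ is a fibration for every wide $u$. Since $\iota$ has a retraction, it follows that $X$ is fibrant exactly when it is Segal and $X\langle\partial_n\rangle$ is a fibration for every $n\ge1$.

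Let $\mathcal T(p)$ be the class of wide inclusions $u$ for which $p\langle u\rangle$ is a trivial fibration. We write $\mathcal T(X)$ when $p$ is $X\to*$. This class contains the spines. It also has the following *cancellation property*, for composable wide $u$ and $v$:
$$u\in\mathcal T(p)\ \text{ and }\ vu\in\mathcal T(p)\ \Longrightarrow\ v\in\mathcal T(p).$$
Indeed, $p\langle vu\rangle$ is $p\langle v\rangle$ followed by a pullback of $p\langle u\rangle$.

**Lemma 2.3.** *The class $\mathcal T(p)$ contains the inner anodyne maps.*

*Proof.* For $\{0,n\}\subset S\subsetneq\{0,\dots,n\}$, let $F_S$ be the union of the faces $d_i\Delta^n$ with $i\in S$. The inner horns are of this form. We show by induction on $n\ge2$ that $F_S\subset\Delta^n$ lies in $\mathcal T(p)$. By cancellation, it is enough to show this for $\mathrm{Sp}^n\subset F_S$. For $n=2$ that inclusion is an equality. For $n\ge3$ we adjoin the faces one at a time.

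Adjoining $d_n\Delta^n$ to the spine is a pushout of $\sigma_{n-1}$.

Adjoining $d_0\Delta^n$ next is a pushout of the inclusion of $\Delta^{\{1,\dots,n-1\}}\cup\Delta^{\{n-1,n\}}$ in $\Delta^{\{1,\dots,n\}}$. This inclusion lies in $\mathcal T(p)$ by cancellation, because its source is obtained from the spine of its target by a pushout of $\sigma_{n-2}$.

Each remaining face meets the earlier ones in a union of some of its own faces. This union contains its first and last faces and omits at least one, so the induction hypothesis applies. ∎

## 3. The interval

This section is the heart of the proof. We show that $E$ provides path objects for fibrant precategories and detects their isomorphic objects.

### 3.1. The cylinder on a simplex

The nondegenerate simplices of $E$ are the alternating words in $0$ and $1$. Let $w_m=0101\cdots$ be the one of dimension $m$ that begins with $0$. Its last face is $w_{m-1}$, and its inner faces are degenerate. Its face $d_0w_m$ is the nondegenerate $(m-1)$-simplex that begins with $1$.

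Adjoining $w_1,w_2,\dots$ in turn therefore builds $\iota$ from the horns $\Lambda^m_0\subset\Delta^m$, $m\ge1$. Reading words backwards builds $\iota$ from the horns $\Lambda^m_m\subset\Delta^m$.

**Lemma 3.1.** *If $u$ is wide, then $\iota\hat\times u$ is inner anodyne.*

*Proof.* We use the join $\star$ of simplicial sets. It is associative and preserves connected colimits in each variable. Writing $\lambda^m_k$ for the inclusion $\Lambda^m_k\subset\Delta^m$, we have Joyal's formulas
$$\partial_r\hat\star\lambda^m_k=\lambda^{r+1+m}_{r+1+k},\qquad \lambda^m_k\hat\star\partial_r=\lambda^{m+1+r}_k\qquad(r\ge0).$$
The first horn is inner when $k<m$, and the second is inner when $k>0$. Every inclusion $v$ is built from the $\partial_r$. Hence $v\hat\star w$ and $w\hat\star v$ are inner anodyne whenever $w$ is $\iota$ or is inner anodyne. Consequently, a pushout-join of two or more inclusions, one of which is $\iota$, is inner anodyne.

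It suffices to treat $u=\partial_n$ with $n\ge1$. We have $E\times\Delta^n=E^{\star(n+1)}$, since both sides are the nerve of the same preordered set. Under this identification, $E\times\partial\Delta^n$ consists of the simplices that miss at least one factor. For $0\le k\le n+1$ put
$$Q_k=(E\times\partial\Delta^n)\ \cup\ \big(E^{\star k}\star\{0\}^{\star(n+1-k)}\big).$$
Then $\iota\hat\times\partial_n$ is the inclusion $Q_0\subset Q_{n+1}$.

A simplex of $E^{\star k}\star E\star\{0\}^{\star(n-k)}$ lies in $Q_k$ exactly when it misses a factor or its part in the middle factor lies in $\{0\}$. So $Q_k\subset Q_{k+1}$ is a pushout of
$$(\emptyset\subset E)^{\hat\star k}\ \hat\star\ \iota\ \hat\star\ (\emptyset\subset\{0\})^{\hat\star(n-k)}.$$
This pushout-join has $n+1\ge2$ factors, so it is inner anodyne. ∎

### 3.2. Path objects

The functor $E\otimes-$ on $\mathcal P$ has a right adjoint $X\mapsto X^E$. Explicitly, put $Z_n=X\langle E\times\Delta^n\rangle$ and let $S$ be the discrete object on the set $\mathrm{Hom}(*,Z_0)$. Then $(X^E)_n=Z_n\times_{Z_0^{n+1}}S^{n+1}$. The vertices of $E$ give two maps $e_0,e_1:X^E\to X$, and $E\to*$ gives a common section of them.

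**Proposition 3.2.** *If $X$ is fibrant, then $e_0$ is $\mathcal I$-injective and $(e_0,e_1):X^E\to X\times X$ is a naive fibration. In particular, $X^E$ is fibrant.*

*Proof.* By adjunction, we must show that $X\to*$ lifts against $\iota\hat\otimes f$ for $f\in\mathcal I$, and against $\delta\hat\otimes f$ for $f\in\Lambda$.

For an inclusion $v$ and a wide inclusion $u$, the inclusion $v\hat\times u$ is wide. By Lemma 1.3 a), the map $v\hat\otimes(u\hat\Theta g)$ is a pushout of $(v\hat\times u)\hat\otimes g$. By (1), it therefore lifts against $X\to*$ as soon as $g\perp X\langle v\hat\times u\rangle$. There are five cases.

1. The map $\iota\hat\otimes(\emptyset\to*)$ is $\iota$, which has a retraction.
2. For $\iota\hat\otimes(\partial_n\hat\Theta g)$, Lemmas 3.1 and 2.3 give $\iota\hat\times\partial_n\in\mathcal T(X)$.
3. For $\delta\hat\otimes(\partial_n\hat\Theta j)$, the inclusion $\delta\hat\times\partial_n$ is wide, so $X\langle\delta\hat\times\partial_n\rangle$ is a fibration.
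4. For $\delta\hat\otimes(\sigma_n\hat\Theta g)$, note that $\iota\hat\times\sigma_n$ is a pushout of $\sigma_n$, which adjoins $\{1\}\times\Delta^n$, followed by $\delta\hat\times\sigma_n$. Both $\sigma_n$ and $\iota\hat\times\sigma_n$ lie in $\mathcal T(X)$. By cancellation, so does $\delta\hat\times\sigma_n$.
5. The map $\delta\hat\otimes\iota$ is $(\delta\hat\times\iota)\hat\otimes(\emptyset\to*)$. Since $\delta$ is wide, $\delta\hat\times\iota\cong\iota\hat\times\delta$ lies in $\mathcal T(X)$, and $*$ is cofibrant. ∎

### 3.3. Equivalent objects

We use Joyal's theorem on outer horns [Jo, Theorem 1.3]: *if $Q$ is a quasi-category and $m\ge2$, a map $\Lambda^m_0\to Q$ whose edge $\{0,1\}$ is invertible in the homotopy category of $Q$ extends to $\Delta^m$.*

**Lemma 3.3.** *Let $Y$ be fibrant, and let $a$ and $b$ be isomorphic in $hY$. Then some map $E\to Y$ sends $0$ to $a$ and $1$ to $b$.*

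*Proof.* Let $Q_n=\mathrm{Hom}(*,Y_n)$. Maps $K\to Q$ are the same as maps $K\to Y$ in $\mathcal P$. By Lemma 2.3, $Q$ is a quasi-category.

The objects $Y(x,y)$ are fibrant. So a pair of inverse isomorphisms in $hY$ is represented by points $f$ of $Y(a,b)$ and $g$ of $Y(b,a)$. Choose a point $t$ of $Y(a,b,a)$ with $d_2t=f$ and $d_0t=g$. Then $d_1t$ is homotopic to $1_a$. The map
$$Y(a,b,a)\to Y(a,b)\times Y(b,a)\times Y(a,a)$$
is a fibre of $Y\langle\partial_2\rangle$, hence a fibration. Lifting the homotopy gives a point over $(f,g,1_a)$.

The same argument applies with $a$ and $b$ exchanged, so $f$ is invertible in the homotopy category of $Q$. Send $w_1$ to $f$ and extend over $w_2,w_3,\dots$ by Joyal's theorem. ∎

**Proposition 3.4.** *An $\mathcal I$-injective map between Segal precategories is an equivalence. A naive fibration between fibrant precategories that is an equivalence is $\mathcal I$-injective.*

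*Proof.* For $p:X\to Y$, the fibres of $p\langle\partial_1\rangle$ are the maps $X(x,y)\to Y(px,py)$. The first assertion follows.

Now let $p$ be as in the second assertion. By Lemma 1.2, $\partial_1\in\mathcal T(p)$. For $n\ge2$, the inclusion $\mathrm{Sp}^n\subset\partial\Delta^n$ is built from the $\partial_m$ with $1\le m<n$. By induction and cancellation, $\partial_n\in\mathcal T(p)$ for every $n\ge1$.

Every object $y$ of $Y$ is isomorphic to some $px$. Join $px$ to $y$ by Lemma 3.3 and lift the resulting map $E\to Y$, starting at $x$. This shows that $y$ is in the image of $p$. ∎

## 4. The model structure on $\mathcal C$-precategories

We define the weak equivalences by mapping into fibrant objects and check the conditions of Smith's theorem. We then compare with the weak equivalences defined by $\mathrm{Cat}$.

### 4.0. Recollections

Call a full subcategory *accessible* if it is accessible and accessibly embedded.

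**Smith's theorem** [Be, 1.7 and 1.15]. *Let $I$ be a set of maps and $W$ a class of maps in a locally presentable category. Suppose that:*

1. *$W$ satisfies two-out-of-three and is stable under retracts;*
2. *$W$ contains the $I$-injective maps;*
3. *the $I$-cofibrations lying in $W$ are stable under pushout and transfinite composition;*
4. *$W$ is an accessible subcategory of the category of arrows.*

*Then there is a cofibrantly generated model structure whose cofibrations are the $I$-cofibrations and whose weak equivalences are the maps of $W$.*

For condition 4 we use three standard facts about locally presentable categories. The small object argument gives accessible factorization functors [Du, 7.1]. The $I$-injective maps form an accessible subcategory of the category of arrows [AR, 4.7]. Accessible subcategories are stable under inverse image by accessible functors [AR, 2.50].

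### 4.1. Weak equivalences

A *homotopy* between two maps $A\to X$ of $\mathcal P$ is an extension to $E\otimes A$, or equivalently a map $A\to X^E$. Let $\pi(A,X)$ be the set of maps modulo the equivalence relation that homotopy generates. This relation is compatible with composition.

Let $W$ be the class of maps $A\to B$ for which $\pi(B,X)\to\pi(A,X)$ is bijective for every fibrant $X$. It satisfies condition 1.

Let $\mathcal A$ be the class of monomorphisms that lift against all naive fibrations between fibrant objects. It contains the anodyne maps and is stable under pushout and transfinite composition.

**Lemma 4.1.** *The class $W$ contains $\mathcal A$ and the $\mathcal I$-injective maps.*

*Proof.* Let $i:A\to B$ be in $\mathcal A$ and let $X$ be fibrant. Every map $A\to X$ extends to $B$, which gives surjectivity. Suppose that $fi$ and $gi$ are joined by a chain of homotopies. Extend the intermediate maps to $B$. Then extend each homotopy by lifting $i$ against $X^E\to X\times X$, using Proposition 3.2. This joins $f$ to $g$ and gives injectivity.

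Let $p:A\to B$ be $\mathcal I$-injective. By Lemma 2.1 it has a section $s$. Lifting the monomorphism $A\sqcup A\to E\otimes A$ against $p$ gives a homotopy from $sp$ to the identity. Hence $p\in W$. ∎

**Proposition 4.2.** *A map between Segal precategories lies in $W$ if and only if it is an equivalence.*

*Proof.* First let $f:X\to Y$ be a map between fibrant objects. For fibrant $Z$, the map $e_0:Z^E\to Z$ is an equivalence by Propositions 3.2 and 3.4. So the common section of $e_0$ and $e_1$ is an equivalence, and $he_0\cong he_1$. Thus homotopic maps between fibrant objects induce isomorphic enriched functors. If $f\in W$, then $f$ has a homotopy inverse by Yoneda's lemma, and so $hf$ is an equivalence.

Conversely, suppose that $f$ is an equivalence. Write $f=qi$ with $i$ anodyne and $q$ a naive fibration; the middle object is fibrant. Then $i\in W$, so $i$ is an equivalence, and hence so is $q$. By Proposition 3.4, $q$ is $\mathcal I$-injective. Therefore $f\in W$.

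Now let $A$ be any Segal precategory. Apply the small object argument to the maps $\partial_n\hat\Theta j$ of $\Lambda$ alone. This gives a natural anodyne map $A\to A'$ such that every $A'\langle\partial_n\rangle$ with $n\geq1$ is a fibration. By Lemma 1.3 a), this map is bijective on objects and is a levelwise weak equivalence. By H4, $A'$ is Segal, hence fibrant, and $hA\cong hA'$. Since $A\to A'$ lies in $W$, the general case reduces to the fibrant one. ∎

### 4.2. Stability of the trivial cofibrations

For $f:A\to B$, use the small object argument for $\Lambda$ twice to form
$$\begin{array}{ccc}A&\xrightarrow{\ i\ }&N\\ {\scriptstyle f}\big\downarrow&&\big\downarrow{\scriptstyle q_f}\\ B&\xrightarrow{\ r\ }&B'\end{array}$$
with $r$ and $i$ anodyne, $B'$ fibrant, and $q_f$ a naive fibration. By Lemma 4.1 and Propositions 4.2 and 3.4,
$$f\in W\iff q_f\in W\iff q_f\text{ is }\mathcal I\text{-injective}.\tag{2}$$

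**Proposition 4.3.** *The monomorphisms lying in $W$ are exactly the maps of $\mathcal A$.*

*Proof.* One inclusion is Lemma 4.1. Let $f$ be a monomorphism in $W$. By (2), there is a map $s:B\to N$ with $sf=i$ and $q_fs=r$.

Let $p:X\to Y$ be a naive fibration between fibrant objects, and let $a:A\to X$ and $b:B\to Y$ satisfy $pa=bf$. Extend $b$ along $r$ to $b':B'\to Y$. Since $i$ is anodyne, there is a map $\ell:N\to X$ with $\ell i=a$ and $p\ell=b'q_f$. Then $\ell s$ solves the lifting problem. ∎

**Theorem 4.4.** *Under Hypotheses 1.1, $\mathcal P$ has a combinatorial model structure whose cofibrations are the monomorphisms, generated by $\mathcal I$, and whose weak equivalences are the maps of $W$. Its fibrant objects are those of Definition 2.2. Between Segal precategories, its weak equivalences are the equivalences.*

*Proof.* Conditions 1 to 3 of Smith's theorem hold by the definition of $W$, Lemmas 2.1 and 4.1, and Proposition 4.3. Condition 4 follows from (2), because $f\mapsto q_f$ is an accessible functor.

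The trivial cofibrations are the maps of $\mathcal A$, and they include $\Lambda$. So the two meanings of "fibrant" agree. The last assertion is Proposition 4.2. ∎

### 4.3. Categorization

We turn to the setting of [Pe]. A *facilitating Segal datum* (donnée de Segal facilitante) consists of a model category $\mathcal C$, a class of objects called *regal*, a functor $\tau_0$ from regal objects to sets, and two sets of maps $\mathcal F_1$ and $\mathcal F_2$. Of its axioms we need only the following. An object is *connected* if every map from it to a discrete object factors through $*$.

**Hypotheses 4.5.**

- **P1)** $\mathcal C$ is cofibrantly generated, its cofibrations are the monomorphisms, and all its objects are cofibrant. The generating cofibrations have small sources and targets. H2, H3 and H4 hold.
- **P2)** $\mathcal F_1$ consists of trivial cofibrations with connected source, and $\mathcal F_2$ of cofibrations with connected target. The $\mathcal F_1$-injective objects are regal and are stable under fibre products over discrete objects. An $\mathcal F_2$-injective map between two of them is a weak equivalence.
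- **P3)** Regal objects include the discrete objects and are stable under fibre products over them. The functor $\tau_0$ preserves these fibre products, sends a discrete object to its underlying set, and inverts weak equivalences. The natural map $\mathrm{Hom}(*,U)\to\tau_0U$ is onto, and two points with the same image factor through a common map $T\to U$ with $T$ weakly contractible.

A *$\mathcal C$-category* is a Segal precategory $A$ whose levels are regal. The simplicial set $n\mapsto\tau_0A_n$ is then the nerve of a category $\tau_1A$. An *equivalence of $\mathcal C$-categories* is a map that is essentially surjective on $\tau_1$ and is a weak equivalence on each $A(x,y)$.

The functor $\mathrm{Cat}$ is a form of the small object argument for the maps
$$\Delta^m\Theta f\quad(m\ge1,\ f\in\mathcal F_1),\qquad \mathrm{Boit}_m(g)=\sigma_m\hat\Theta g\quad(m\ge2,\ g\in\mathcal F_2).\tag{3}$$
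We use only that the natural map $A\to\mathrm{Cat}(A)$ is built from these maps and that its target is injective with respect to them.

**Lemma 4.6.** *Under Hypotheses 4.5, $\mathcal C$ satisfies Hypotheses 1.1. A map of $\mathcal C$-categories is an equivalence of $\mathcal C$-categories if and only if it is an equivalence in the sense of §1.2.*

*Proof.* For the first assertion, only local presentability needs proof. Let $U\subset V$ be a subobject through which every map to $V$ from the target of a generating cofibration factors. Then $U\to V$ is a trivial fibration, so it has a section and is invertible. Since $\mathcal C$ has equalizers, these targets form a strong generator. They are presentable, and a cocomplete category with a strong generator of presentable objects is locally presentable [AR, 1.20].

For the second assertion we identify $\tau_0$. Fibrant objects of $\mathcal C$ are $\mathcal F_1$-injective, hence regal. Let $U$ be fibrant. Then $\tau_0U$ and $[*,U]$ are both quotients of $\mathrm{Hom}(*,U)$. Two points equal in $\tau_0U$ are equal in $[*,U]$ by P3. Conversely, homotopic points are equal in $\tau_0U$. Indeed, a path object of $U$ is fibrant, and $\tau_0$ sends its two projections to the same bijection.

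By fibrant replacement, $\tau_0U\cong[*,U]$ naturally for all regal $U$. Hence $\tau_1A$ is the underlying category of $hA$, and the two notions of equivalence agree. ∎

**Lemma 4.7.** *For every precategory $A$, the map $A\to\mathrm{Cat}(A)$ lies in $W$, and $\mathrm{Cat}(A)$ is a $\mathcal C$-category.*

*Proof.* We have $\Delta^m\Theta f=u\hat\Theta f$, where $u$ is the wide inclusion of the set of vertices of $\Delta^m$. For a naive fibration $p$, the map $p\langle u\rangle$ is a fibration and $p\langle\sigma_m\rangle$ is a trivial fibration. By P2 and Lemma 1.3 b), the maps (3) therefore lie in $\mathcal A$. Hence so does $A\to\mathrm{Cat}(A)$.

Put $X=\mathrm{Cat}(A)$. By Lemma 1.3 b), the fibres of $X_m$ over $X_0^{m+1}$ are $\mathcal F_1$-injective, and the fibres of the Segal maps are $\mathcal F_2$-injective. By connectedness, each lifting problem for $X_m$ or for a Segal map lies in a single fibre. So $X_m$ is $\mathcal F_1$-injective and the Segal maps are $\mathcal F_2$-injective. By P2, $X$ is a $\mathcal C$-category. ∎

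### 4.4. The central theorem

**Theorem 4.8.** *Let $\mathcal C$ carry a facilitating Segal datum, or more generally satisfy Hypotheses 4.5. Then the $\mathcal C$-precategories form a cofibrantly generated model category in which:*

- *the cofibrations are the monomorphisms, and they are generated by $\mathcal I$;*
- *a map $f$ is a weak equivalence if and only if $\mathrm{Cat}(f)$ is an equivalence of $\mathcal C$-categories;*
- *for every sufficiently large regular cardinal $\kappa$, the trivial cofibrations are generated by a set $\mathcal J$ of representatives of the trivial cofibrations between $\kappa$-small precategories.*

*Proof.* Theorem 4.4 applies by Lemma 4.6. By Lemma 4.7, $f\in W$ if and only if $\mathrm{Cat}(f)\in W$. By Proposition 4.2 and Lemma 4.6, this holds if and only if $\mathrm{Cat}(f)$ is an equivalence of $\mathcal C$-categories.

Finally, choose $\kappa$ so large that some generating set of trivial cofibrations has $\kappa$-presentable sources and targets. Then $\mathcal J$ contains that set up to isomorphism and consists of trivial cofibrations, so it generates. ∎

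## 5. Two examples

The first example is the motivating one. The second justifies our reading of smallness.

### 5.1. Segal categories

Take for $\mathcal C$ the Kan–Quillen model category of simplicial sets. Let all objects be regal, let $\tau_0=\pi_0$ and $\mathcal F_1=\emptyset$, and let $\mathcal F_2$ be the set of boundary inclusions. Hypotheses 4.5 hold; in P3, take for $T$ a zigzag of edges. Theorem 4.8 gives the model structure for Segal categories of [HS]. Theorem 4.4 also recovers Bergner's description [B2] of its fibrant objects.

### 5.2. Sequential smallness

The printed definition in [Pe] calls $U$ *$\alpha$-small* if $\mathrm{Hom}(U,-)$ preserves colimits of $\lambda$-sequences for all regular $\lambda>\alpha$. This is enough for the small object argument. Our proof used presentability for nothing else, except in applying Smith's theorem. In particular, Lemma 3.3, Propositions 4.2 and 4.3, and the description of $W$ by $\mathrm{Cat}$ remain valid with the sequential definition. Cofibrant generation does not.

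**Proposition 5.1.** *Assume $V=L$. With smallness read sequentially, there is a facilitating Segal datum, admitting a good interval in the sense of [Pe, §5.8], for which no set of maps generates the trivial cofibrations of precategories.*

*Proof.* **Large graphs.** A graph is a diagram of sets $G_e\rightrightarrows G_v$. If it has a loop, its chromatic number is taken to exceed every cardinal. Call $G$ *large* if there is an uncountable strong limit cardinal $\mu$ of cofinality $\omega$ with the following property: for every $\chi<\mu$, some graph of size $<\mu$ and chromatic number $>\chi$ maps to $G$. A graph receiving a map from a large graph is large, and a countably chromatic graph is not large. We need two further facts.

(a) *If the colimit of a $\lambda$-sequence $(G_\beta)$ is large, with $\lambda$ regular and uncountable, then some $G_\beta$ is large.*

Since $\mu$ has countable cofinality, it suffices to find, for each infinite $\chi<\mu$, a witness for $\chi$ that maps to some $G_\beta$. If $\lambda>\mu$, any witness lifts. If $\lambda<\mu$, take a witness $H$ for $\chi^\lambda$. Choosing lifts of its vertices and then of its edges writes $H$ as a union of $\lambda$ subgraphs $H_\beta$, each mapping to $G_\beta$. If every $H_\beta$ had a $\chi$-colouring, their product would be a $\chi^\lambda$-colouring of $H$. So some $H_\beta$ is a witness for $\chi$.

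(b) *For every infinite $\kappa$, there is a connected large graph whose subgraphs of size $<\kappa$ are countably chromatic.*

Rinot [Ri] proves the following. If $\lambda$ is uncountable, $\square_\lambda$ holds and $2^\lambda=\lambda^+$, then some graph of size $\lambda^+$ has chromatic number $\lambda$ while all its smaller subgraphs are countably chromatic. These assumptions hold in $L$. Take the disjoint union of such graphs for $\lambda=\kappa^{+n}$, $n\ge1$, and join a new vertex to all the others. Here $\mu=\kappa^{+\omega}$.

**The base category.** Let $\mathcal D$ be the category of diagrams $X_e\rightrightarrows X_v$ of simplicial sets, with its Reedy model structure. Weak equivalences and cofibrations are levelwise. Let $v$ be the one-vertex graph and $e$ the one-edge graph. The generators of $\mathcal D$ are the pushout-products of boundary inclusions, respectively horn inclusions, with $\emptyset\to v$ and $v\sqcup v\to e$. Applying $\pi_0$ levelwise gives a graph $\pi_0X$.

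An object of $\mathcal C$ is an $X\in\mathcal D$ together with a set of *marked* connected components, which must contain every component $C$ with $\pi_0C$ large. Maps send marked components into marked components. Limits and colimits are computed in $\mathcal D$. In a limit, a component is marked when all its projections are. A colimit carries the fewest marks possible.

Take as cofibrations and fibrations those of $\mathcal D$. Take as weak equivalences those of $\mathcal D$ that reflect marks. Factorizations are obtained from $\mathcal D$ by transporting marks along the weak equivalence, and lifts found in $\mathcal D$ preserve marks automatically. So $\mathcal C$ is a model category. It is simplicial, with $K\times X$ carrying the marks of $X$.

The generators of $\mathcal C$ are those of $\mathcal D$, unmarked, together with one more cofibration $v\to v^\sharp$ that marks the vertex. All are sequentially $\aleph_1$-small. For $v^\sharp$ this follows from (a), applied to the components containing a given vertex.

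**The Segal datum.** Let the regal objects be the fibrant ones and let $\tau_0=[*,-]$. Let $\mathcal F_1$ be the generating trivial cofibrations and $\mathcal F_2$ the generating cofibrations. The axioms of [Pe, §5.8] other than the interval fall into four groups.

- The conditions on discrete objects, the initial object and subobjects hold as they do in the presheaf category $\mathcal D$.
- Discrete objects are fibrant. Fibre products over them are disjoint unions of products, so they preserve fibrant objects, weak equivalences and trivial fibrations, and they commute with $\tau_0$.
- The targets of all generators, and the sources of those in $\mathcal F_1$, are nonempty and connected. Fibrant objects are stable under sequential colimits, because the generators are finite.
- The conditions on $\tau_0$ and on pullbacks along fibrations hold for fibrant objects in any simplicial model category with $*$ cofibrant. The required contractible regal object is a fibrant replacement of $\Delta^1\times*$.

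**The interval.** Factor $\delta$ as $\{0,1\}\to\bar J^{pre}\to E$ by the small object argument for the maps $\Delta^m\Theta g$ with $m\geq1$ and $g\in\mathcal F_2$. The precategory $\bar J^{pre}$ is small for some $\alpha$, and all its fibres are weakly contractible, so it is Segal. By Proposition 4.2, $\bar J=\mathrm{Cat}(\bar J^{pre})$ also has weakly contractible hom-objects. So its two objects are isomorphic, and the constant map to its full subcategory on $0$ is an equivalence.

It remains to map $\bar J^{pre}$ and $\bar J$ to any $A$ that is injective for (3), sending $0$ and $1$ to given isomorphic objects. Let $A\to A'$ be the replacement in the proof of Proposition 4.2. Factor it as $A\to A''\to A'$ by the small object argument for the $\Delta^m\Theta f$ with $f\in\mathcal F_1$. The first map has a retraction, and the second is a trivial fibration on every fibre. Lemma 3.3 gives a map $\bar J^{pre}\to E\to A'$. Lift it to $A''$, retract to $A$, and extend to $\bar J$.

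**Failure of generation.** For a graph $G$, let $G^0$ be its vertex set, viewed as a graph without edges, and let $\tilde G$ be the disjoint union of its edges. Define a precategory $A_G$ with objects $x<z<y$ as follows. Its fibres are empty over non-monotone sequences, and otherwise depend only on the set of letters that occur:
$$A_G(x,z)=*,\quad A_G(z,y)=G^0,\quad A_G(x,y)=\tilde G,\quad A_G(x,z,y)=(\tilde G)^0 .$$
A single letter gives $*$, the face maps are the evident ones, and only the copies of $*$ are marked.

Fix an uncountable $\kappa$ and take $G$ as in (b). Let $p:A_G\to A_G^\sharp$ be the map that marks one edge of $\tilde G$. It is a noninvertible monomorphism.

We first show that $p\in W$. Let $\phi:A_G\to X$ be a map with $X$ fibrant. By the Segal condition, two vertices of $\tilde G$ with the same image in $G$ have the same image in $\pi_0X(\phi x,\phi y)$. So $\tilde G\to\pi_0X(\phi x,\phi y)$ factors through $G$ and lands in a large component, which is marked. Thus $\phi$ extends uniquely to $A_G^\sharp$. Applying this to $X$ and to $X^E$ gives $p\in W$.

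Next let $i:U\to U'$ be a monomorphism in $W$, where $U$ has fewer than $\kappa$ elements. We show that $i\perp p$. In a lifting problem, the map $U\to A_G$ factors through $A_H$ for some subgraph $H\subset G$ of size $<\kappa$. Since $H$ is countably chromatic, it can be left unmarked. Let $N$ be the nerve of the strict category on $x<z<y$ with
$$N(x,z)=*,\quad N(z,y)=H^0,\quad N(x,y)=H .$$
There is a map $A_H\to N$ over $\Delta^2$. The map $N\to\Delta^2$ is a naive fibration between fibrant objects: both are strict nerves whose levels consist of discrete simplicial sets, and every map $E\to\Delta^2$ is constant.

By Proposition 4.3, $U'\to\Delta^2$ lifts to $N$. Hence no marked component of $U'$ lies over a simplex of $\Delta^2$ with vertex set $\{x,y\}$. So $U'\to A_G^\sharp$ factors through $A_G$, which proves $i\perp p$.

Suppose now that a set $\mathcal J$ generates the trivial cofibrations, and choose $\kappa$ larger than the sizes of its sources. Then $p$ is $\mathcal J$-injective and is a trivial cofibration. So $p\perp p$, and $p$ is invertible, a contradiction. ∎

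The thesis asks for the interval hypothesis to be replaced by conditions on $\mathcal C$ alone, and Theorem 4.8 shows that it can simply be dropped. We have not reproved the product theorem of [Pe] and [Si]. It is not part of the central theorem, but it would be needed to verify H4 for $\mathcal P$ and so to iterate the construction. Nor do we treat bases whose cofibrations are not the monomorphisms, which [Si] and [Lu] allow.

## Abstract

We give a short proof of Pellissier's model structure on precategories enriched over a model category. The cylinder on a simplex is an iterated join of copies of the walking isomorphism, and this yields path objects by filling inner horns. No interval hypothesis is needed. Smallness is understood as presentability, and we show that with the weaker sequential notion the theorem fails in the constructible universe.

**Keywords:** model category, Segal category, enriched category, path object, inner horn.
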